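\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\SH}{\mathbb{SH}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Orthonormal bases of spherical harmonics with extremal and prescribed $L^p$ norms}
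\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33C55, 58J50; Secondary 35P20, 42C05}
\keywords{Eigenfunction estimates, spherical harmonics, spectral clusters, Gaussian beams, local cosine bases}

\begin{document}
\begin{abstract}
On the sphere of any dimension $n\ge2$, we construct one orthonormal basis of spherical harmonics that has the maximal $L^p$ norm growth for all $p>2$ at once. This solves a problem of Han. The result extends to spectral clusters, and to eigenspaces of maximal multiplicity, on every closed manifold. We then show that, on either side of $p=2$, a whole basis can do whatever one spherical harmonic can. Given a normalized spherical harmonic $f$, its eigenspace has an orthonormal basis whose elements all have $L^p$ norms comparable to those of $f$ for $2\le p<\infty$, and another such basis for $1\le p\le2$. In particular, a whole basis attains the smallest possible $L^1$ norm.
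\end{abstract}

\maketitle

\section{Introduction}
Let $(\M,g)$ be a closed Riemannian manifold of dimension $n\ge2$ with Laplacian $\Delta_\M\ge0$. Fix $L\ge1$. For $\lambda\ge1$, the spectral cluster $E_\lambda$ is the real span of the eigenfunctions of $\sqrt{\Delta_\M}$ with eigenvalues in $[\lambda,\lambda+L]$. Put $p_n=\frac{2(n+1)}{n-1}$ and
\[\tau(p)=\frac{n-1}{4}-\frac{n-1}{2p},\qquad\sigma(p)=\max\left\{\tau(p),\frac{n-1}{2}-\frac np\right\}.\]
Thus $\sigma(p)=\tau(p)$ for $2\le p\le p_n$. By H\"ormander \cite{Ho} and Sogge \cite{So1}, every $u\in E_\lambda$ satisfies
\begin{equation}\label{eq:Sogge}
\|u\|_p\lesssim\lambda^{\sigma(p)}\|u\|_2\quad\text{for }2\le p\le\infty.
\end{equation}
Bounding $\|u\|_2$ by H\"older's inequality between the exponents $p$ and $p_n$ gives the companion estimate
\begin{equation}\label{eq:lower}
\|u\|_p\gtrsim\lambda^{\tau(p)}\|u\|_2\quad\text{for }1\le p\le2;
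\end{equation}
see Sogge--Zelditch \cite{SZ1} for $p=1$.

On the round sphere $\Sb^n$, we write $\SH_k^n$ for the space of real spherical harmonics of degree $k\ge1$. It is an eigenspace with $\lambda=\sqrt{k(k+n-1)}\approx k$, and its dimension is $N_k\approx k^{n-1}$. Two classical families show that both estimates are sharp.

\begin{ex}[Gaussian beams]
The $L^2$-normalized real part $Q$ of $(x_1+ix_2)^k$ has $\|Q\|_p\approx k^{\tau(p)}$ for $1\le p\le\infty$. It is extremal in \eqref{eq:lower}, and in \eqref{eq:Sogge} for $p\le p_n$.
\end{ex}

\begin{ex}[Zonal harmonics]
The $L^2$-normalized harmonic $Z$ that is invariant under the rotations fixing a point is extremal in \eqref{eq:Sogge} for $p\ge p_n$.
\end{ex}

Sogge--Zelditch \cite{SZ2} asked whether such growth can occur along a positive proportion of an orthonormal basis. Bourgain (in an unpublished note) and Han \cite{Ha1} showed that it can on $\Sb^2$ for $2<p\le6$. The strongest previous result is the following.

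\begin{thm}[Han {\cite[Theorems 1.2 and 1.3]{Ha2}}]\label{thm:Han}
The space $\SH_k^n$ has two orthonormal bases $\{u_j\}$ and $\{v_j\}$ such that, for all $j$, $\|u_j\|_p\approx_pk^{\sigma(p)}$ when $2<p\le p_n$, and $\|v_j\|_p\approx_pk^{\sigma(p)}$ when $p_n\le p\le\infty$.
\end{thm}

Han \cite[Problem 1]{Ha2} asked whether one basis can serve both ranges. We show that it can, with constants independent of $p$.

\begin{thm}\label{thm:all}
For every $k\ge1$, the space $\SH_k^n$ has an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ with
\[\|u_j\|_p\approx k^{\sigma(p)}\quad\text{for all $j$ and all }2\le p\le\infty.\]
\end{thm}

The only feature of the sphere needed for this is the size of its eigenspaces.

\begin{thm}\label{thm:manifold}
On any closed manifold $\M$, every subspace $V\subset E_\lambda$ has an orthonormal basis $\{u_j\}$ with
\[\|u_j\|_p\gtrsim\left(\frac{\dim V}{\lambda^{n-1}}\right)^{\frac12}\lambda^{\sigma(p)}\quad\text{for all $j$ and all }2\le p\le\infty.\]
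\end{thm}

For each $p<\infty$, the dependence on $\dim V$ is optimal; see the remark in Section \ref{sec:manifold}. On the sphere we prove much more: the maximal growth may be replaced by the growth of an arbitrary spherical harmonic. We write $f_R(x)=f(R^{-1}x)$ for $R\in\SO(n+1)$.

\begin{thm}\label{thm:transfer}
Let $f\in\SH_k^n$ with $\|f\|_2=1$.
\begin{enumerate}
\item[(i)] There are an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ of $\SH_k^n$ and rotations $R_j$ such that
\begin{equation}\label{eq:third}
\left\|u_j-\tfrac13f_{R_j}\right\|_p\le C_n\sqrt{\min\{p,\log N_k\}}\quad\text{for all $j$ and all }2\le p\le\infty.
\end{equation}
Hence $\|u_j\|_p\approx_p\|f\|_p$ for all $2\le p<\infty$. Also $\|u_j\|_\infty\approx\|f\|_\infty$, provided that $\|f\|_\infty\ge6C_n\sqrt{\log N_k}$.
\item[(ii)] There is an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ of $\SH_k^n$ such that $\|u_j\|_p\approx\|f\|_p$ for all $j$ and all $1\le p\le2$.
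\end{enumerate}
\end{thm}

The main step toward (ii) is a basis that imitates the Gaussian beam for every $p\ge1$.

\begin{thm}\label{thm:beam}
For every $k\ge1$, the space $\SH_k^n$ has an orthonormal basis $\{u_j\}_{j=1}^{N_k}$ with
\[\|u_j\|_p\approx k^{\frac{n-1}{4}-\frac{n-1}{2p}}\quad\text{for all $j$ and all }1\le p\le\infty.\]
\end{thm}

So the basis of Theorem \ref{thm:beam} is extremal for $1\le p\le p_n$, and that of Theorem \ref{thm:all} is extremal for $2\le p\le\infty$. Two bases are necessary here. Indeed, by \eqref{eq:L1Linfty} below, a normalized harmonic with $\|u\|_1\lesssim k^{\tau(1)}$ has $\|u\|_p\lesssim k^{\tau(p)}$ for all $p\ge1$.

Theorem \ref{thm:transfer} falls short of the following statement in two ways. It uses different bases on the two sides of $p=2$, and it has a restriction at $p=\infty$.

\begin{prob}\label{prob:joint}
Does every normalized $f\in\SH_k^n$ admit a single orthonormal basis of $\SH_k^n$ with $\|u_j\|_p\approx_p\|f\|_p$ for all $j$ and all $1\le p\le\infty$?
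\end{prob}

\subsection{Outline of the proofs}
For Theorem \ref{thm:manifold}, a trace computation shows that every large subspace of $E_\lambda$ correlates with a function concentrated near a geodesic, and with one concentrated near a point. Applying this repeatedly, we split $V$ into blocks of dimension at most four, each of which correlates with one function of each kind. A generic basis of each block keeps both correlations. As in \cite{Ha2}, H\"older's inequality turns correlations into lower bounds. Restricted invertibility and spherical designs are not needed.

For Theorem \ref{thm:transfer}(i), we choose about $N_k/2$ rotations of $f$ whose Gram matrix is bounded above. A random dilation makes them orthonormal at the price of an error that behaves like a random spherical harmonic.

Theorem \ref{thm:beam} is harder, because a random error has $L^1$ norm of order one. The standard basis of $\SH_k^n$ is indexed by the lattice points of two simplices. We transform it by determinants of local cosines in these indices. The generating function of the Gegenbauer polynomials shows that the new basis has the minimal $L^1$ norm in quadratic mean. Haar matrices convert this mean bound into a bound for every element. Theorem \ref{thm:transfer}(ii) follows by mixing elements of this basis that have almost disjoint supports.

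\subsection{Manifolds with maximal \texorpdfstring{$L^p$}{Lp} norm growth}
By Theorem \ref{thm:manifold}, any eigenspace of multiplicity $\gtrsim\lambda^{n-1}$ has an orthonormal basis that saturates \eqref{eq:Sogge} for all $p$. This covers all compact rank one symmetric spaces. On an arbitrary $\M$, the Weyl law of \cite{Ho} gives $\dim E_\lambda\approx\lambda^{n-1}$ for large $\lambda$ once $L$ is large enough. So whole bases of these clusters always saturate \eqref{eq:Sogge}.

Exact eigenfunctions behave differently. On a surface whose periodic geodesics have measure zero, no positive proportion of an eigenbasis saturates \eqref{eq:Sogge} for $2<p<6$ \cite{SZ2}. Frank--Sabin \cite{FS} study a complementary question, namely the size of $\sum_j|u_j|^2$ for orthonormal systems in a cluster.

\subsection{Spherical harmonics with minimal \texorpdfstring{$L^p$}{Lp} norm growth}
Burq--Lebeau \cite{BL} showed that random bases of $\SH_k^n$ are bounded in $L^p$ for $p<\infty$, and are $O(\sqrt{\log k})$ in $L^\infty$. These are the sizes of the error in \eqref{eq:third}. He--Wang--Zhang--Zhu \cite{HWZZ} recently constructed uniformly bounded bases for all $n\ge3$, and Dai--Ran \cite{DR} did so independently for odd $n$. The case $n=2$ is open. There, a positive answer to Problem \ref{prob:joint} would turn a bounded sequence of harmonics into a bounded basis.

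The papers \cite{DR, HWZZ} are the closest precedents for Theorem \ref{thm:beam}. They use Wilson or local cosine bases, in charts on the space of great circles, to build localized orthonormal systems. These systems omit a proportion $O(k^{-c})$ of the dimension, for a small $c>0$. For the $L^1$ norm, the trivial bound can absorb only a proportion $O(k^{-\frac{n-1}2})$. We therefore work with the indices of the standard basis, where nothing is omitted.

\subsection{Notation}
Volumes are normalized to have total mass one. The constants in $\lesssim$, $\gtrsim$, $\approx$ and $O(\cdot)$ depend only on $n$, or on $\M$ and $L$ in statements about $\M$. A dependence on $p$ is shown by a subscript. We write $p'$ for the dual exponent and $P_W$ for the orthogonal projection onto $W$. On the sphere, $N=N_k\ge3$.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the tools. Theorems \ref{thm:all} and \ref{thm:manifold} are proved in Section \ref{sec:manifold}, Theorem \ref{thm:transfer}(i) in Section \ref{sec:high}, Theorem \ref{thm:beam} in Section \ref{sec:beam}, and Theorem \ref{thm:transfer}(ii) in Section \ref{sec:low}.

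\section{Preliminaries}\label{sec:pre}

\subsection{Spherical harmonics}
We use three standard facts; see \cite[Chapter 1]{DX} for the addition formula and irreducibility. First, every orthonormal basis of $\SH_k^n$ satisfies
\begin{equation}\label{eq:add}
\sum_ju_j(x)^2=N\quad\text{for all }x\in\Sb^n.
\end{equation}
In particular, $\|u\|_p\le N^{\frac12-\frac1p}\|u\|_2$ for $u\in\SH_k^n$ and $p\ge2$. Second, irreducibility under $\SO(n+1)$ gives, for every normalized $f\in\SH_k^n$ and every symmetric operator $B$ on $\SH_k^n$,
\begin{equation}\label{eq:Schur}
\int_{\SO(n+1)}\langle Bf_R,f_R\rangle\,dR=\frac{\tr B}{N}.
\end{equation}
Third, Bernstein's inequality on great circles gives $\|\nabla u\|_\infty\le k\|u\|_\infty$. So $|u|\ge\frac12\|u\|_\infty$ on a ball of radius $\frac1{2k}$, and
\begin{equation}\label{eq:Bern}
\|u\|_\infty\lesssim k^{\frac np}\|u\|_p\quad\text{for }u\in\SH_k^n\text{ and }p\ge1.
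\end{equation}

\subsection{Random spherical harmonics}
The next lemma is a variant of the estimates in \cite{BL}. We use L\'evy's inequality \cite[Theorem 5.1.4]{V}: a $\Lambda$-Lipschitz function on the unit sphere of $\R^d$ deviates from its mean by more than $t$ with probability at most $2\exp(-cdt^2\Lambda^{-2})$.

\begin{lemma}\label{lemma:random}
Let $z$ be uniformly distributed on the unit sphere of a subspace $W\subset\SH_k^n$ with $\dim W\ge\frac N2$. With probability at least $1-N^{-2}$,
\begin{equation}\label{eq:flat}
\|z\|_p\lesssim\sqrt{\min\{p,\log N\}}\quad\text{for all }2\le p\le\infty.
\end{equation}
\end{lemma}
\begin{proof}
For each $x$, the linear functional $z\mapsto z(x)$ has norm at most $\sqrt N$. Hence $(\mathbb E|z(x)|^p)^{1/p}\lesssim\sqrt p$, and so $\mathbb E\|z\|_p\lesssim\sqrt p$. The function $\|\cdot\|_p$ is $N^{\frac12-\frac1p}$-Lipschitz, and $pN^{2/p}\ge2\log N$. By L\'evy's inequality, $\|z\|_p\le C\sqrt p$ with probability at least $1-N^{-3}$, if $C$ is large. Take the union bound over the integers $2\le p\le p_0=\lceil\log N\rceil$. The remaining exponents follow from the monotonicity of the norms and from \eqref{eq:Bern} with $p=p_0$, since $k\le N$.
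\end{proof}

\subsection{A parametrix}
Fix a small $\ve\le L^{-1}$. Let $\varrho\in C_c^\infty(\frac\ve2,\ve)$ be non-negative with integral one, and put $\chi(s)=\int\varrho(t)e^{-ist}\,dt$. Then $\chi(0)=1$ and $|\chi|\ge\cos1$ on $[0,L]$. By \cite[Lemma 5.1.3]{So2}, the kernel of $\chi(\sqrt{\Delta_\M}-\lambda)$ is
\begin{equation}\label{eq:param}
\lambda^{\frac{n-1}2}e^{i\lambda\dist(x,y)}a_\lambda(x,y)+O(\lambda^{-1}).
\end{equation}
Here $a_\lambda$ is bounded in $C^\infty$, and on its support $\dist(x,y)$ stays in a fixed compact interval between $0$ and the injectivity radius. In particular, as observed in \cite{SZ1}, an eigenfunction with eigenvalue $\lambda^2$ satisfies
\begin{equation}\label{eq:L1Linfty}
\|u\|_\infty\lesssim\lambda^{\frac{n-1}2}\|u\|_1.
\end{equation}

\subsection{Local cosine bases}
For a finitely supported function $m$ on $\Z^d$, let $\widehat m(t)=\sum_xm(x)e^{-ix\cdot t}$, and let $\|m\|_A$ be the $L^1$ norm of $\widehat m$ on the torus. This norm dominates $\sup|m|$, and it is invariant under translation and modulation. We write $\nabla_l$ for the difference operator in the $l$-th variable.

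\begin{lemma}\label{lemma:CB}
Let $d\le2$ and $L_l\ge1$. Suppose that $m$ is supported in a box with sides $O(L_l)$, and that $|(\prod_{l\in I}L_l\nabla_l)m|\lesssim1$ for every $I\subset\{1,\dots,d\}$. Then $\|m\|_A\lesssim1$.
\end{lemma}
\begin{proof}
Let $w(t)=\prod_l(1+L_l^2|e^{it_l}-1|^2)$. Then $\int w^{-1}\lesssim\prod L_l^{-1}$, and $\int w|\widehat m|^2\lesssim\prod L_l$ by Plancherel's theorem. Apply the Cauchy--Schwarz inequality.
\end{proof}

The following is the discrete form of the construction of Malvar and Coifman--Meyer \cite{CM}.

\begin{lemma}\label{lemma:cosine}
Let $K\ge1$ and $P=\lfloor\sqrt K\rfloor$. The real functions on $\Z$ supported in $\{0,\dots,K-1\}$ have an orthonormal basis $\Bc_1\cup\dots\cup\Bc_P$ such that each $\phi\in\Bc_r$ is supported in $\{|x-r^2|\le3r\}$, and
\[\sum_{\phi\in\Bc_r}\|\phi\|_A^2\lesssim\begin{cases}1,&r<P,\\ \log^2(P+1),&r=P.\end{cases}\]
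\end{lemma}
\begin{proof}
Let $I_r=[(r-1)^2,r^2)\cap\Z$ for $r<P$, let $I_P=[(P-1)^2,K)\cap\Z$, and put $c_r=r^2-\frac12$. The functions
\[C_{r,l}(x)=\sqrt{\frac2{|I_r|}}\cos\left(\pi\left(l+\tfrac12\right)\frac{x-c_{r-1}}{|I_r|}\right),\quad0\le l<|I_r|,\]
restrict to an orthonormal basis on $I_r$. They are even about $c_{r-1}$ and, if $r<P$, odd about $c_r$.

For $1\le r<P$, let $\vartheta_r(x)$ be $\frac\pi4(1+\frac{x-c_r}r)$ truncated to $[0,\frac\pi2]$. Put $\vartheta_0=\frac\pi2$ and $\vartheta_P=0$. The pairs $\{c_r+y,c_r-y\}$ with $1\le r<P$ and $y=\frac12,\frac32,\dots,r-\frac12$ are disjoint. Let $U$ be the orthogonal map that fixes all other coordinates and acts on each pair by
\[\begin{pmatrix}v(c_r+y)\\v(c_r-y)\end{pmatrix}\mapsto\begin{pmatrix}\sin\vartheta&-\cos\vartheta\\ \cos\vartheta&\sin\vartheta\end{pmatrix}\begin{pmatrix}v(c_r+y)\\v(c_r-y)\end{pmatrix},\qquad\vartheta=\vartheta_r(c_r+y)=\frac\pi2-\vartheta_r(c_r-y).\]
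By the parities above, $U(1_{I_r}C_{r,l})=g_rC_{r,l}$, where $g_r=1_{[0,K)}\sin\vartheta_{r-1}\cos\vartheta_r$. These functions form $\Bc_r$. They have the stated supports, and the sum in the lemma is at most $2\|g_r\|_A^2$. For $r<P$, the function $g_r$ is $O(1/r)$-Lipschitz on $\Z$, so Lemma \ref{lemma:CB} applies. Finally, $g_P$ has bounded variation, so $|\widehat{g_P}(t)|\lesssim\min\{P,|t|^{-1}\}$ for $|t|\le\pi$.
\end{proof}

\subsection{Changes of orthonormal basis}
If $v,z_1,\dots,z_{m-1}$ are orthonormal, then an orthogonal matrix with constant first column produces an orthonormal basis of their span with elements of the form
\begin{equation}\label{eq:mix}
m^{-\frac12}v+\sum_lc_lz_l,\quad|c_l|\le1.
\end{equation}
This plays the role of the pairing argument in \cite[Lemma 2.7]{Ha2}. For large $m$, we use Olevskii's device of Haar matrices \cite[Chapter IV]{Ol}.

\begin{lemma}\label{lemma:Haar}
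Let $w_1,\dots,w_N$ be an orthonormal basis of a real Hilbert space. Let $\|\cdot\|_X$ be any norm on this space, and put $A^2=\frac1N\sum_j\|w_j\|_X^2$. Then there is an orthonormal basis with $\|u_j\|_X\le7A$ for all $j$.
\end{lemma}
\begin{proof}
Call $w_j$ good if $\|w_j\|_X\le2A$. At least $\frac34N$ vectors are good. For each other vector $w$, choose $m=2^s\ge2$ with $m\le\|w\|_X^2/(2A^2)<2m$. These numbers $m$ have sum at most $\frac N2$. So we can assign to each such $w$ its own good vectors $z_1,\dots,z_{m-1}$.

Let $m^{-\frac12},h_1,\dots,h_{m-1}$ be the orthonormal Haar basis of the functions on $\{1,\dots,m\}$. At each point, $\sum_l|h_l(x)|=\sum_{r=1}^s2^{-r/2}<1+\sqrt2$. The vectors $m^{-\frac12}w+\sum_lh_l(x)z_l$, $1\le x\le m$, are orthonormal, and their $X$-norms are at most $2A+2A(1+\sqrt2)<7A$. Substitute them for $w,z_1,\dots,z_{m-1}$.
\end{proof}

\section{Proofs of Theorems \ref{thm:all} and \ref{thm:manifold}}\label{sec:manifold}
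Theorem \ref{thm:all} follows from \eqref{eq:Sogge} and the case $V=\SH_k^n$ of Theorem \ref{thm:manifold}. To prove the latter, we may assume that $\lambda$ is large. Otherwise $\dim V\lesssim1$, and the bound $\|u\|_p\ge\|u\|_2$ suffices.

\subsection{Two test functions}
\begin{lemma}\label{lemma:test}
Let $W\subset E_\lambda$ have dimension $d\ge1$. There are real functions $\Phi_1,\Phi_2$ on $\M$ such that $\|P_W\Phi_l\|_2^2\gtrsim d\lambda^{1-n}$ for $l=1,2$, and
\[\|\Phi_1\|_{p'}\lesssim\lambda^{-\tau(p)},\qquad\|\Phi_2\|_{p'}\lesssim\lambda^{\frac np-\frac{n-1}2}\qquad\text{for all }2\le p\le\infty.\]
\end{lemma}
\begin{proof}
Let $w_1,\dots,w_d$ be an orthonormal basis of $W$. The kernel $H$ of $e^{-\Delta_\M/\lambda^2}$ satisfies $0\le H\lesssim\lambda^n$ and $\int H(x,y)\,dy=1$. Hence $\|H(x,\cdot)\|_{p'}\lesssim\lambda^{n/p}$. Moreover,
\[\int_\M\|P_WH(x,\cdot)\|_2^2\,dx=\sum_j\|e^{-\Delta_\M/\lambda^2}w_j\|_2^2\gtrsim d.\]
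So we can take $\Phi_2=\lambda^{-\frac{n-1}2}H(x,\cdot)$ for a suitable $x$.

For $\Phi_1$, let $T$ be the operator whose kernel is the first term in \eqref{eq:param}. Then $\|Tw_j\|_2\gtrsim1$. Take finitely many smooth real functions $\psi$, each supported in a chart, whose squares sum to one. Take a real $\eta\in C_c^\infty((-1,1)^n)$ with $\sum_{q\in\Z^n}\eta(x-q)^2=1$. In the chart of $\psi$, put $x_q=\lambda^{-\frac12}q$ and
\[\varphi(x)=\lambda^{\frac n4}\psi(x)\eta(\sqrt\lambda\,x-q)e^{i\sqrt\lambda\,m\cdot x},\quad q,m\in\Z^n.\]
We keep only the $O(\lambda^{n/2})$ pairs $(\psi,q)$ for which $\varphi\ne0$. Parseval's identity in $m$ gives $\|F\|_2^2\approx\sum_\varphi|\int F\overline\varphi\,dx|^2$ for every $F\in L^2(\M)$. With
\[G_\varphi(y)=\lambda^{\frac{n-1}2}\int e^{i\lambda\dist(x,y)}a_\lambda(x,y)\overline{\varphi(x)}\,dx,\]
we obtain
\begin{equation}\label{eq:trace}
d\lesssim\sum_j\|Tw_j\|_2^2\approx\sum_\varphi\left(\|P_W\operatorname{Re}G_\varphi\|_2^2+\|P_W\operatorname{Im}G_\varphi\|_2^2\right).
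\end{equation}

Let $\xi(y)=\nabla_x\dist(x_q,y)$. Substituting $x=x_q+\lambda^{-\frac12}z$, we have
\[\lambda\dist(x,y)=\lambda\dist(x_q,y)+\sqrt\lambda\,\xi(y)\cdot z+O(1),\]
where all $z$-derivatives of the error are bounded. Integration by parts in $z$ gives
\[|G_\varphi(y)|\lesssim\lambda^{\frac{n-2}4}\left(1+|\sqrt\lambda\,\xi(y)-m|\right)^{-2n}.\]
The covector $\xi(y)$ lies in the unit cosphere $S$ at $x_q$. Up to sign, it is the angular variable of $y$ in geodesic polar coordinates about $x_q$. Put $\omega_\varphi=(1+\dist(m,\sqrt\lambda\,S))^{-n}$. Since $\int_S(1+|\sqrt\lambda\,\xi-m|)^{-n}\,d\xi\lesssim\lambda^{-\frac{n-1}2}$, we get
\[\|G_\varphi\|_\infty\lesssim\omega_\varphi\lambda^{\frac{n-2}4},\qquad\|G_\varphi\|_1\lesssim\omega_\varphi\lambda^{\frac{n-2}4-\frac{n-1}2},\qquad\sum_\varphi\omega_\varphi^2\lesssim\lambda^{\frac n2}\lambda^{\frac{n-1}2}.\]
By \eqref{eq:trace}, the real or imaginary part $G$ of some $G_\varphi$ has $\|P_WG\|_2^2\gtrsim d\,\omega_\varphi^2\lambda^{\frac12-n}$. Take $\Phi_1=\lambda^{\frac14}G/\omega_\varphi$. Interpolating between $L^1$ and $L^\infty$ gives $\|\Phi_1\|_{p'}\lesssim\lambda^{\tau(p')}=\lambda^{-\tau(p)}$.
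\end{proof}

\subsection{An orthonormal basis}
Let $D=\dim V\ge1$ and $M=\lceil D/4\rceil$. We construct mutually orthogonal subspaces $B_1,\dots,B_M\subset V$ of dimension at most two. Given $B_1,\dots,B_{j-1}$, let $W$ be the orthogonal complement of their sum in $V$. Then $\dim W\ge D-2(M-1)>\frac D2$. Lemma \ref{lemma:test} gives functions $\Phi_{j,1},\Phi_{j,2}$ for $W$. Let $B_j$ be the span of $P_W\Phi_{j,1}$ and $P_W\Phi_{j,2}$, so that
\[\|P_{B_j}\Phi_{j,l}\|_2^2=\|P_W\Phi_{j,l}\|_2^2\gtrsim D\lambda^{1-n}.\]
Since $D\le4M$, we can enlarge the $B_j$ to mutually orthogonal subspaces of dimension at most four whose sum is $V$. The lower bound persists.

Given two vectors $\xi_1,\xi_2$ in a Euclidean space of dimension at most four, there is an orthonormal basis whose elements all satisfy $|\langle u,\xi_l\rangle|\ge c|\xi_l|$ for $l=1,2$, with an absolute constant $c>0$. Indeed, for a random basis and small $c$, each of these at most eight inequalities fails with probability less than $\frac18$. Apply this in each $B_j$ with $\xi_l=P_{B_j}\Phi_{j,l}$. Every element $u$ of the resulting basis of $V$ satisfies, for some $j$,
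\[\|u\|_p\ge\max_{l=1,2}\frac{|\langle u,\Phi_{j,l}\rangle|}{\|\Phi_{j,l}\|_{p'}}\gtrsim\left(D\lambda^{1-n}\right)^{\frac12}\lambda^{\sigma(p)}\quad\text{for all }2\le p\le\infty.\]
This proves Theorem \ref{thm:manifold}.\qed

\begin{rmk}
Fix $2\le p<\infty$, and let $V\subset\SH_k^n$ be the image of $\R^D$ under a random isometry. By \eqref{eq:Sogge}, the norm $\|\cdot\|_p$ is $O(k^{\sigma(p)})$-Lipschitz. Apply L\'evy's inequality at each point of a $\frac12$-net of the unit sphere of $\R^D$ with at most $5^D$ points. With positive probability, every unit vector $u\in V$ then satisfies $\|u\|_p\lesssim\sqrt p+(D/N)^{\frac12}k^{\sigma(p)}$. So Theorem \ref{thm:manifold}, together with the trivial bound $\|u\|_p\ge1$, is sharp for every $D$.
\end{rmk}

\section{Proof of Theorem \ref{thm:transfer}(i)}\label{sec:high}
Put $M=\lfloor N/2\rfloor$. We write $v\otimes v$ for the operator $u\mapsto\langle u,v\rangle v$.

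\subsection{Selection of the rotations}
We claim that there are rotations $f_1,\dots,f_M$ of $f$ with
\begin{equation}\label{eq:Bessel}
\sum_{j=1}^Mf_j\otimes f_j\le3\Id.
\end{equation}
We use the upper barrier argument of Batson--Spielman--Srivastava \cite{BSS}. Suppose that a symmetric operator $S$ and a number $t$ satisfy
\begin{equation}\label{eq:barrier}
S<t\Id\quad\text{and}\quad\tr(t\Id-S)^{-1}\le\frac N2.
\end{equation}
Put $t'=t+\frac2N$, $B=(t'\Id-S)^{-1}$, and $\delta=\tr(t\Id-S)^{-1}-\tr B$. Then $\delta\ge\frac2N\tr B^2>0$ and $\tr B\le\frac N2$. By \eqref{eq:Schur}, some rotation $v$ of $f$ satisfies
\[\delta^{-1}\langle B^2v,v\rangle+\langle Bv,v\rangle\le\tfrac12+\tfrac12=1.\]
Then $\langle Bv,v\rangle<1$, so $S'=S+v\otimes v<t'\Id$. By the Sherman--Morrison formula,
\[\tr(t'\Id-S')^{-1}=\tr B+\frac{\langle B^2v,v\rangle}{1-\langle Bv,v\rangle}\le\tr B+\delta\le\frac N2.\]
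Thus $(S',t')$ again satisfies \eqref{eq:barrier}. Starting from $(0,2)$ and taking $M$ steps gives \eqref{eq:Bessel}.

\subsection{Orthonormalization}
Put $m_j=2$ for $j=1,\dots,M$, except that $m_1=3$ if $N$ is odd. Then $\sum m_j=N$. Define $T:\R^M\to\SH_k^n$ by $Te_j=\frac13\sqrt{m_j}\,f_j$. By \eqref{eq:Bessel}, $\|T\|\le1$. The orthogonal complement $W$ of the range of $T$ has dimension at least $N-M\ge\frac N2\ge M$. As in Halmos's dilation of a contraction, we take an isometry $O:\R^M\to W$ and put
\[v_j=Te_j+O(\Id-T^\top T)^{\frac12}e_j.\]
The Gram matrix of the $v_j$ is $T^\top T+(\Id-T^\top T)=\Id$. If $O$ is chosen uniformly at random, then $v_j-Te_j$ is a uniformly distributed unit vector of $W$ times a scalar in $[0,1]$. By Lemma \ref{lemma:random}, we can fix $O$ so that all the $v_j-Te_j$ satisfy \eqref{eq:flat}.

\subsection{An orthonormal basis}
The orthogonal complement of $v_1,\dots,v_M$ has dimension $N-M\ge\frac N2$. Applying Lemma \ref{lemma:random} to a random basis of it, we find an orthonormal basis of this complement whose elements all satisfy \eqref{eq:flat}. Assign $m_j-1$ of these elements to $v_j$, and apply \eqref{eq:mix}. Each resulting vector equals $m_j^{-1/2}Te_j=\frac13f_j$ plus at most three terms satisfying \eqref{eq:flat}. After relabeling, this is \eqref{eq:third}.

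Finally, $\|u_j\|_p\ge1$ and $\|f\|_p\ge1$ for $p\ge2$. So \eqref{eq:third} gives
\[\|u_j\|_p\le\left(\tfrac13+C_n\sqrt p\right)\|f\|_p\quad\text{and}\quad\|f\|_p\le\left(3+3C_n\sqrt p\right)\|u_j\|_p.\]
The assertion for $p=\infty$ follows directly from \eqref{eq:third}.\qed

\section{Proof of Theorem \ref{thm:beam}}\label{sec:beam}
The goal is an orthonormal basis $\{w_j\}$ of $\SH_k^n$ with
\begin{equation}\label{eq:mean}
\sum_{j=1}^N\|w_j\|_1^2\lesssim k^{\frac{n-1}2}.
\end{equation}
This suffices. Indeed, since $N\approx k^{n-1}$, Lemma \ref{lemma:Haar} then gives an orthonormal basis with $\|u_j\|_1\lesssim k^{\tau(1)}$. By \eqref{eq:L1Linfty}, $\|u_j\|_\infty\lesssim k^{\tau(\infty)}$. Interpolation gives $\|u_j\|_p\lesssim k^{\tau(p)}$ for all $p$. The reverse bounds follow from $1\le\|u_j\|_p\|u_j\|_{p'}$ and $\tau(p')=-\tau(p)$.

\subsection{Separation of variables}
Let $2\le d\le n$ and $\alpha=\frac{d-1}2$. Write the points of $\Sb^d$ as $(\omega\sin\theta,\cos\theta)$ with $\omega\in\Sb^{d-1}$. The normalized volume is $\gamma\sin^{2\alpha}\theta\,d\theta\,d\omega$, where $\gamma$ depends only on $d$. For integers $b,j\ge0$, put $\beta=b+\alpha$ and
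\[F_{b,j}(\theta)=(\gamma h)^{-\frac12}\sin^b\theta\,C_j^\beta(\cos\theta),\qquad h=\frac{\sqrt\pi\,\Gamma(\beta+\frac12)}{(j+\beta)\Gamma(\beta)}\cdot\frac{\Gamma(j+2\beta)}{\Gamma(j+1)\Gamma(2\beta)},\]
where $C_j^\beta$ is the Gegenbauer polynomial. For fixed $b$, the $F_{b,j}$ are orthonormal for $\gamma\sin^{2\alpha}\theta\,d\theta$. If $Y$ runs through orthonormal bases of $\SH_b^{d-1}$ for $0\le b\le a$, then the products $F_{b,a-b}(\theta)Y(\omega)$ form an orthonormal basis of $\SH_a^d$ \cite[Theorem 1.5.1]{DX}.

We use the identity $\sum_jC_j^\beta(x)\zeta^j=(1-2x\zeta+\zeta^2)^{-\beta}$; see \cite{CKL} for the generating functions of spherical harmonics to which it leads. For $0<\rho<1$ and $\zeta=\rho e^{it}$, put
\[c(b,j)=h^{\frac12}\rho^j(1-\rho^2)^\beta\quad\text{and}\quad g_t(\theta)=\frac{(1-\rho^2)\sin\theta}{1-2\zeta\cos\theta+\zeta^2}.\]
Then, with a branch of $g_t^\alpha$ that does not depend on $b$,
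\begin{equation}\label{eq:gen}
\sum_{j\ge0}c(b,j)e^{ijt}F_{b,j}(\theta)=\gamma^{-\frac12}(\sin\theta)^{-\alpha}g_t(\theta)^\alpha g_t(\theta)^b.
\end{equation}
Expanding the squared modulus of the denominator of $g_t$ gives
\[|g_t(\theta)|^{-2}=1+y(\theta)^2,\quad\text{where }y(\theta)=\frac{2\rho\cos t-(1+\rho^2)\cos\theta}{(1-\rho^2)\sin\theta}.\]
Moreover,
\[y'(\theta)=\frac{1+\rho^2-2\rho\cos t\cos\theta}{(1-\rho^2)\sin^2\theta}\ge\frac{1-|\cos\theta|}{(1-\rho^2)\sin^2\theta}\ge\frac1{2(1-\rho^2)}.\]
Therefore $|g_t|\le1$, and changing variables to $y$ gives
\begin{equation}\label{eq:gint}
\int_0^\pi|g_t(\theta)|^\nu\,d\theta\lesssim(1-\rho^2)\nu^{-\frac12}\quad\text{for all }\nu\ge2\text{ and }t\in\R.
\end{equation}

\subsection{Adding one dimension}
For a finitely supported sequence $v=(v_b)_{b\ge0}$ of continuous complex functions on a sphere, put
\[\|v\|_*=\sup_{t\in\R}\Big\|\sum_be^{ibt}v_b\Big\|_1.\]
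We write $\phi v$ for the sequence $(\phi(b)v_b)$. Fourier inversion gives
\begin{equation}\label{eq:mult}
\|v_b\|_1\le\|v\|_*\quad\text{and}\quad\|\phi v\|_*\le\|\phi\|_A\|v\|_*.
\end{equation}
If $v_b=0$ for $b<\nu$, then the maximum principle for $L^1$-valued polynomials gives
\begin{equation}\label{eq:max}
\Big\|\sum_bz^bv_b\Big\|_1\le|z|^\nu\|v\|_*\quad\text{for }|z|\le1.
\end{equation}
If the $v_b$ are functions on $\Sb^{d-1}$, we define functions on $\Sb^d$ by
\[(\Tc_dv)_a=\sum_{b\le a}F_{b,a-b}(\theta)v_b(\omega).\]
Put $C_0=n+3$ and $\Wc_r=\{a\in\Z:|a-r^2|\le C_0r\}$.

\begin{lemma}\label{lemma:step}
Let $r,q\ge1$ be integers. If $\phi$ is supported in $\Wc_r$ and $v$ is supported in $\Wc_q$, then
\[\|\phi\,\Tc_dv\|_*\lesssim\kappa(r,q)\|\phi\|_A\|v\|_*,\quad\text{where }\kappa(r,q)=\begin{cases}r^{\frac12},&q<2C_0,\\ \left(\frac r{1+|r-q|}\right)^{\frac14},&q\ge2C_0.\end{cases}\]
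\end{lemma}
\begin{proof}
If $q<2C_0$, then only $O(1)$ values of $b$ occur. By the orthonormality of the $F_{b,j}$, each contributes at most $\|\phi\|_{\ell^2}\|v_b\|_1\lesssim r^{\frac12}\|\phi\|_A\|v\|_*$. From now on, $q\ge2C_0$, so that $b\ge q^2/2$ on $\Wc_q$.

\emph{Step 1: a decomposition.} For $s\ge1$, let $\chi_s(j)$ be the tent function that equals $1$ at $j+1=s^2$ and vanishes outside $(s-1)^2<j+1<(s+1)^2$. Then $\sum_s\chi_s(j)=1$ for $j\ge0$. So $\Tc_dv=\sum_sv^s$, where
\[v^s_a=\sum_b\chi_s(a-b)F_{b,a-b}v_b.\]
In Steps 2 and 3, we prove that
\begin{equation}\label{eq:cell}
\|v^s\|_*\lesssim\left(\frac s{s+q}\right)^{\frac12}\|v\|_*.
\end{equation}

\emph{Step 2: the weight.} Choose $\rho^2=s^2/(s^2+2q^2)$. Regard $c$ as a function on the real rectangle
\[\mathcal R=\left\{(b,j):|b-q^2|\le C_0q,\ (s-1)^2\le j\le(s+1)^2\right\}.\]
On $\mathcal R$ we have $\beta=q^2+O(q)\ge q^2/2$ and $j+1=s^2+O(s)\ge s^2/2$. For $x\ge1$, we have $(\log\Gamma)'(x)=\log x+O(1/x)$ and $(\log\Gamma)''(x)=O(1/x)$. Hence, on $\mathcal R$,
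\begin{align*}
\partial_j\log c^2&=\log\frac{j+2\beta}{s^2+2q^2}-\log\frac{j+1}{s^2}+O(s^{-2})=O(s^{-1}),\\
\partial_b\log c^2&=2\log\frac{j+2\beta}{s^2+2q^2}-2\log\frac\beta{q^2}+O(q^{-2})=O(q^{-1}),\\
\partial_b\partial_j\log c^2&=O\left((s^2+q^2)^{-1}\right)=O\left((sq)^{-1}\right).
\end{align*}
At the point of $\mathcal R$ where $\beta=q^2$ and $j+1=s^2$, Stirling's formula gives
\[\frac{\Gamma(\beta+\frac12)}{(j+\beta)\Gamma(\beta)}\approx\frac q{(s+q)^2}\quad\text{and}\quad\frac{\Gamma(j+2\beta)}{\Gamma(j+1)\Gamma(2\beta)}\rho^{2j}(1-\rho^2)^{2\beta}\approx\frac q{s(s+q)}.\]
Therefore $c\approx c_*:=qs^{-\frac12}(s+q)^{-\frac32}$ throughout $\mathcal R$.

Extend $c$ from $\mathcal R$ to the plane by composing with the nearest point projection, and call the extension $\tilde c$. Let $\tilde\chi(b)$ be an $O(1/q)$-Lipschitz cutoff that equals $1$ on $\Wc_q$ and is supported in an interval of length $O(q)$. Put $m(b,j)=\tilde\chi(b)\chi_s(j)/\tilde c(b,j)$. By the bounds above, Lemma \ref{lemma:CB} applies to $c_*m$ with $(L_1,L_2)=(q,s)$. Thus $\|m\|_A\lesssim c_*^{-1}$. Also, $m(b,j)c(b,j)=\chi_s(j)$ for all $b\in\Wc_q$ and $j\ge0$.

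\emph{Step 3: proof of \eqref{eq:cell}.} By Fourier inversion for $m$ and \eqref{eq:gen},
\begin{align*}
\sum_ae^{iat}v_a^s&=\sum_{b,j\ge0}m(b,j)c(b,j)e^{i(b+j)t}F_{b,j}v_b\\
&=\int\widehat m(t_1,t_2)\,\gamma^{-\frac12}(\sin\theta)^{-\alpha}g_{t+t_2}^\alpha\sum_b\left(e^{i(t+t_1)}g_{t+t_2}\right)^bv_b\,\frac{dt_1\,dt_2}{4\pi^2}.
\end{align*}
Take the $L^1$ norm in $\omega$ by \eqref{eq:max}, and then in $\theta$ by \eqref{eq:gint}, both with $\nu=q^2/2$. The factor $(\sin\theta)^{-\alpha}$ is absorbed by the volume element. We obtain
\[\|v^s\|_*\lesssim c_*^{-1}\,\frac{1-\rho^2}q\,\|v\|_*\approx\frac{s^{\frac12}(s+q)^{\frac32}}q\cdot\frac q{(s+q)^2}\,\|v\|_*,\]
which is \eqref{eq:cell}.

\emph{Step 4: summation.} We have $\phi v^s=0$ unless $\chi_s(a-b)\ne0$ for some $a\in\Wc_r$ and $b\in\Wc_q$ with $a\ge b$. In that case $q\le r+C_0$, and hence $q\le2r$. Also $s+q\gtrsim r$, because $a=b+(a-b)\lesssim q^2+s^2$.

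Put $\delta=1+|r-q|\lesssim r$. The positive numbers $a-b+1$ lie within $O(r)$ of $r^2-q^2$, and $|r^2-q^2|\approx r(\delta-1)$. So their square roots are $O(\sqrt{r\delta})$ and lie in an interval of length $O(\sqrt{r/\delta})$. Thus $O(\sqrt{r/\delta})$ values of $s$ occur, each of size $O(\sqrt{r\delta})$. By \eqref{eq:mult} and \eqref{eq:cell},
\[\|\phi\,\Tc_dv\|_*\lesssim\left(\frac r\delta\right)^{\frac12}\left(\frac{\sqrt{r\delta}}r\right)^{\frac12}\|\phi\|_A\|v\|_*=\left(\frac r\delta\right)^{\frac14}\|\phi\|_A\|v\|_*.\qedhere\]
\end{proof}

\subsection{An orthonormal basis}
On $\Sb^1$, put $Y_0^0=1$, and put $Y_b^0=\sqrt2\cos b\varphi$ and $Y_b^1=\sqrt2\sin b\varphi$ for $b\ge1$. Iterating the separation of variables gives the orthonormal basis
\[Y_\ell^e=Y_{\ell_1}^e(\varphi)\prod_{d=2}^nF_{\ell_{d-1},\ell_d-\ell_{d-1}}(\theta_d),\qquad e\in\{0,1\},\quad e\le\ell_1\le\dots\le\ell_n=k,\]
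of $\SH_k^n$, where the $d$-th factor is the function associated with $\Sb^d$. We treat the two values of $e$ separately.

Fix $e$, and put $K=k-e+n-1$ and $x_d=\ell_d-e+d-1$. The indices $\ell$ correspond bijectively to the sequences $0\le x_1<\dots<x_{n-1}\le K-1$. Let $\Bc=\Bc_1\cup\dots\cup\Bc_P$ be the basis from Lemma \ref{lemma:cosine}. For each subset $\{\phi_1,\dots,\phi_{n-1}\}\subset\Bc$ with $n-1$ elements, listed in some fixed order, form
\begin{equation}\label{eq:Slater}
\sum_\ell\det\left(\phi_l(x_d)\right)_{l,d=1}^{n-1}Y_\ell^e.
\end{equation}
By the Cauchy--Binet formula, these functions are orthonormal. There are $\binom K{n-1}$ of them, so they form a basis of the span of the $Y_\ell^e$. Each is a signed sum of $(n-1)!$ functions of the form
\[w(\phi_1,\dots,\phi_{n-1})=\sum_\ell\phi_1(x_1)\cdots\phi_{n-1}(x_{n-1})Y_\ell^e.\]
To prove \eqref{eq:mean}, it therefore suffices to show that
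\begin{equation}\label{eq:tuples}
\sum_{\phi_1,\dots,\phi_{n-1}\in\Bc}\|w(\phi_1,\dots,\phi_{n-1})\|_1^2\lesssim P^{n-1}.
\end{equation}

Let $\phi_d\in\Bc_{r_d}$ for $d<n$. The function $\tilde\phi_d(a)=\phi_d(a-e+d-1)$ is supported in $\Wc_{r_d}$. Put $r_n=P$ and $\tilde\phi_n=1_{\{k\}}$, which is supported in $\Wc_P$ and has $\|\tilde\phi_n\|_A=1$. Define
\[v^{(1)}_b=\tilde\phi_1(b)Y_b^e\quad\text{and}\quad v^{(d)}=\tilde\phi_d\,\Tc_dv^{(d-1)}\quad\text{for }2\le d\le n.\]
Then $w(\phi_1,\dots,\phi_{n-1})=v_k^{(n)}$. Writing $Y_b^e$ in terms of exponentials gives $\|v^{(1)}\|_*\lesssim\|\phi_1\|_A$. By Lemma \ref{lemma:step},
\[\|w(\phi_1,\dots,\phi_{n-1})\|_1^2\lesssim\prod_{d=1}^{n-1}\kappa(r_{d+1},r_d)^2\|\phi_d\|_A^2.\]
For every $r\le P$, Lemma \ref{lemma:cosine} gives
\[\sum_{q=1}^P\kappa(r,q)^2\sum_{\phi\in\Bc_q}\|\phi\|_A^2\lesssim P+\sum_{q=1}^P\left(\frac P{1+|r-q|}\right)^{\frac12}+P^{\frac12}\log^2(P+1)\lesssim P.\]
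Summing over $\phi_1$, then over $\phi_2$, and so on, we obtain \eqref{eq:tuples}. Since $P\approx k^{\frac12}$, this proves \eqref{eq:mean} and Theorem \ref{thm:beam}.\qed

\section{Proof of Theorem \ref{thm:transfer}(ii)}\label{sec:low}
Put $\mu=k^{-\frac{n-1}2}$, so that $k^{\tau(p)}=\mu^{\frac1p-\frac12}$. Let $\{w_j\}$ now denote the basis from Theorem \ref{thm:beam}. Fix a constant $A\ge1$ such that $\|w_j\|_p\le A\mu^{\frac1p-\frac12}$ for all $j$ and all $1\le p\le\infty$.

\subsection{Almost disjoint groups}
\begin{lemma}\label{lemma:groups}
There are a number $m=2^s\approx\mu^{-1}$ and disjoint sets $G$ of $m$ indices each, covering at least $\frac N4$ indices in total, such that for each of these sets
\[\Big\|\sum_{j\in G}a_jw_j\Big\|_p\approx\mu^{\frac1p-\frac12}\|a\|_{\ell^p}\quad\text{for all }a\in\R^G\text{ and }1\le p\le2.\]
\end{lemma}
\begin{proof}
The upper bound holds for any $G$, by interpolation between $p=1$ and $p=2$.

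Let $\Omega=\{\sum_j|w_j|\le8AN\mu^{\frac12}\}$. Markov's inequality gives $\Vol(\Omega^c)\le\frac18$. By \eqref{eq:add}, at least $\frac N2$ indices satisfy $\int_\Omega w_j^2\ge\frac34$. We keep only these indices. The symmetric matrix $g_{jl}=\int_\Omega|w_jw_l|$ has row sums at most $8A^2N\mu$.

Distribute the indices among $R=\lceil64A^2N\mu\rceil$ classes so as to minimize the sum of $g_{jl}$ over pairs of distinct indices in a common class. Moving $j$ to another class cannot decrease this sum. Hence the sum of $g_{jl}$ over the other indices $l$ in the class of $j$ is at most $\frac18$.

Let $m$ be the largest power of two not exceeding $\max\{1,\frac N{4R}\}$. Since $R\approx N\mu$, we have $m\approx\mu^{-1}$. Cut each class into sets $G$ of size $m$. This leaves out at most $R(m-1)\le\frac N4$ indices.

Fix one such $G$. The sets
\[\Omega_j=\Big\{x\in\Omega:|w_j(x)|>\sum_{l\in G\setminus\{j\}}|w_l(x)|\Big\},\quad j\in G,\]
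are disjoint, and $\int_{\Omega\setminus\Omega_j}w_j^2\le\sum_{l\in G\setminus\{j\}}g_{jl}\le\frac18$. So the matrix $B_{jl}=\int_{\Omega_j}w_jw_l$ has diagonal entries at least $\frac58$. Its off-diagonal part has absolute row and column sums at most $\frac18$. By Schur's test, $\|Ba\|_{\ell^p}\ge\frac12\|a\|_{\ell^p}$. On the other hand, for $u=\sum_{l\in G}a_lw_l$,
\[|(Ba)_j|=\Big|\int_{\Omega_j}w_ju\Big|\le A\mu^{\frac12-\frac1p}\|u\|_{L^p(\Omega_j)}.\]
Summing the $p$-th powers over $j$ gives the lower bound.
\end{proof}

\subsection{An orthogonal matrix with prescribed columns}
Let $f^*$ be the decreasing rearrangement of $|f|$ on $(0,1)$. For $1\le l\le s$, put $t_l=2^{l-1}/m$ and $\ve_l=f^*(t_l)t_l^{1/2}$. For $1\le p\le2$, monotonicity gives
\[\int_{1/m}^1(f^*)^p\le\sum_lf^*(t_l)^pt_l\le2\|f\|_p^p.\]
In particular, $\sum_l\ve_l^2\le2$. By H\"older's inequality and \eqref{eq:lower}, $\int_0^{1/m}(f^*)^p\le m^{\frac p2-1}\lesssim\|f\|_p^p$. Since $m\approx\mu^{-1}$, it follows that
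\begin{equation}\label{eq:profile}
\|f\|_p^p\approx\mu^{1-\frac p2}\Big(1+\sum_{l=1}^s\ve_l^p\,2^{(l-1)(1-\frac p2)}\Big).
\end{equation}

We realize the expression in parentheses by the Jordan--Wigner construction. Put
\[H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J_l=H^{\otimes(l-1)}\otimes J\otimes\Id_2^{\otimes(s-l)}.\]
Since $HJ=-JH$, the $m\times m$ matrices $J_l$ anticommute. They are also antisymmetric, with $J_l^2=-\Id$. Therefore
\[U=\Big(1+\sum_l\ve_l^2\Big)^{-\frac12}\Big(\Id+\sum_l\ve_lJ_l\Big)\]
is orthogonal. Index the rows and columns by $\{0,1\}^s$. The $(x,y)$ entry of $J_l$ is non-zero exactly when $l$ is the last position at which $x$ and $y$ differ, and then it has modulus $2^{-(l-1)/2}$. So $\Id,J_1,\dots,J_s$ have disjoint supports, and every column $a$ of $U$ satisfies
\[\|a\|_{\ell^p}^p\approx1+\sum_l\ve_l^p\,2^{(l-1)(1-\frac p2)}.\]

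\subsection{An orthonormal basis}
Apply $U$ to each set $\{w_j\}_{j\in G}$. By Lemma \ref{lemma:groups} and \eqref{eq:profile}, this gives at least $\frac N4$ orthonormal vectors $v$ with $\|v\|_p\approx\|f\|_p$ for $1\le p\le2$. Distribute the unused $w_j$ among them, at most three to each, and apply \eqref{eq:mix}. We obtain an orthonormal basis whose elements have the form
\[u=cv+h,\quad\text{where }\tfrac12\le c\le1\text{ and }\|h\|_p\le3Ak^{\tau(p)}.\]
By \eqref{eq:lower}, $\|h\|_p$ is bounded by a constant times $\|f\|_p$, and also by a constant times $\|u\|_p$. The first bound gives $\|u\|_p\lesssim\|f\|_p$. The second gives $\|f\|_p\lesssim\|v\|_p\le2\|u\|_p+2\|h\|_p\lesssim\|u\|_p$. This completes the proof of Theorem \ref{thm:transfer}.\qed

\begin{rmk}
The two halves of the proof do not combine to solve Problem \ref{prob:joint}. The random error in Section \ref{sec:high} destroys small $L^1$ norms. The basis in this section is built from functions of size $O(k^{\frac{n-1}4})$ and is matched to $f$ only for $p\le2$. Theorem \ref{thm:beam} does solve the problem when $\|f\|_1\approx k^{-\frac{n-1}4}$, since such an $f$ has all the $L^p$ norms of a Gaussian beam.
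\end{rmk}

\end{document}
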